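\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\title{Tight Bounds for Network Design with Deadlines or Delay,\\ and a Sublogarithmic Algorithm for Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azar and Touitou (FOCS 2020) turned any $\gamma$-approximation for an offline network design problem into an $O(\gamma\log n)$-competitive algorithm for the problem with deadlines, and gave a similar reduction for delay. We show that this guarantee is optimal in general. For set cover, node-weighted Steiner tree and directed Steiner tree, every randomized algorithm has competitive ratio $\Omega(\log n)$. This improves Touitou's bound of $\Omega(\log n/\log\log n)$. For the first two problems, no polynomial-time algorithm has ratio $o(\log^2 n)$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$, so the two factors must multiply. We also give the first non-constant lower bounds for edge-weighted Steiner tree, multicut and facility location with deadlines or delay.

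On trees, the logarithm can be beaten: we give a deterministic $O(\log^{2/3}n)$-competitive algorithm for multilevel aggregation with deadlines.
\end{abstract}

\section{Introduction}

In network design with deadlines, connectivity requests arrive over time, and each must be served within its own time window. The algorithm serves requests by transmitting a set of elements, such as edges or nodes, from a known universe $\E$. It pays for these elements anew in every transmission, so it gains by serving many requests at once. In the variant with delay, a request has no deadline but accumulates cost while it waits. We work in the clairvoyant model, where the deadline or delay function is known on arrival.

Azar and Touitou~\cite{AT20} proved a general upper bound for these problems. A polynomial-time $\gamma$-approximation for the offline problem gives a polynomial-time $O(\gamma\log|\E|)$-competitive algorithm with deadlines. The same holds with delay, starting from a $\gamma$-approximation for the prize-collecting problem. With unbounded computation the ratio is $O(\log|\E|)$, which is $O(\log n)$ on graphs with $n$ nodes.

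They asked whether this bound can be improved, and whether constant ratios are possible for edge-weighted problems. Touitou~\cite{Tou21} came within a factor of $\log\log n$ of answering the first question. This paper answers both, and improves the upper bound on trees.

\subsection{Our Results}

All lower bounds below hold for randomized algorithms, both with deadlines and with delay.

\begin{enumerate}
\item \textbf{The logarithmic loss is necessary.} Set cover, node-weighted Steiner tree and directed Steiner tree have competitive ratio $\Theta(\log n)$ under unbounded computation (Theorem~\ref{thm:sc} and Corollary~\ref{cor:graphs}). The lower bound uses polynomially many requests. Hence the bound $O(\log k)$ in terms of the number of requests $k$~\cite{CPSV18,AT20} is tight as well.

\item \textbf{The loss multiplies the offline ratio.} For set cover and directed Steiner tree we prove a converse to the reduction of~\cite{AT20}: a $\rho$-competitive algorithm gives an $O(\rho/\log n)$-approximation offline (Theorem~\ref{thm:converse}). It follows that $O(\log^2n)$ is the best polynomial-time ratio for set cover and node-weighted Steiner tree and forest, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

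\item \textbf{Constant ratios are impossible for edge-weighted problems on general graphs.} Steiner tree, Steiner forest, Steiner network, multicut and uniform facility location have ratio $\Omega(\log\log n/\log\log\log n)$ (Theorem~\ref{thm:edge}).

\item \textbf{Trees admit a sublogarithmic ratio.} Multilevel aggregation with deadlines has a deterministic polynomial-time $O(\log^{2/3}n)$-competitive algorithm (Theorem~\ref{thm:mla}).
\end{enumerate}

Table~\ref{tab:results} compares these bounds with the best earlier ones known to us. The first two results are tight. We do not obtain matching bounds for the last two, and the fourth is proved only for deadlines.

\begin{table}[h]
\centering
\caption{Competitive ratios. The second row assumes $\mathrm{NP}\not\subseteq\mathrm{BPP}$.}
\label{tab:results}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{p{6.3cm}|c|c|c}
 & Earlier lower & Earlier upper & This paper\\ \hline
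Set cover, node-weighted and directed Steiner tree & $\Omega\big(\frac{\log n}{\log\log n}\big)$ & $O(\log n)$ & $\Omega(\log n)$\\
Set cover and node-weighted Steiner tree, in polynomial time & $\Omega(\log n)$ & $O(\log^2n)$ & $\Omega(\log^2 n)$\\
Edge-weighted Steiner problems, multicut, facility location & $\Omega(1)$ & $O(\log n)$ & $\Omega\big(\frac{\log\log n}{\log\log\log n}\big)$\\
Multilevel aggregation with deadlines & $\Omega(1)$ & $O(\log n)$ & $O(\log^{2/3}n)$
\end{tabular}
\end{table}

\subsection{Our Techniques}

In the \textbf{set cover lower bound}, the optimum makes one service per time step. Each service is linked to $h$ others, at distances $1,2,4,\dots$ in time. A link releases requests for each of about $h$ labels. Its earlier service covers the requests of one hidden label, and its later service covers all the rest, so links cost the optimum nothing extra. An online algorithm learns the label too late to imitate the earlier service, and each set that it buys afterwards helps with only a few links.

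Letting later phases absorb requests for free is an idea from~\cite{ACKT20,Tou21}. The obstacle to a tight bound is the size of the instance. Recording one of $h$ labels for each of $h$ links takes $h^h$ sets, which gives only $\log n/\log\log n$. We record $O(1)$ bits per link instead. On the early side, the labels are overlapping substrings of one random string. On the late side, a service consists of many sets, each holding one bit of the long code~\cite{BGS98} of the label.

The \textbf{polynomial-time bound} takes a product of this instance with an offline instance, as Korman~\cite{Kor04} did for classic online set cover. The \textbf{edge-weighted bounds} come from a second construction, with laminar sets. We realize it using graphs of the diamond type of Imase and Waxman~\cite{IW91}, and using the growing request multiplicities of Fotakis~\cite{Fot08}.

The \textbf{algorithm for trees} sorts windows into $O(\log n)$ time scales and groups the scales into bands of $B$. Each band spends $O(\opt)$ on buying again the edges needed by shorter windows, and extends these edges to serve its own requests. The remaining requests are charged, with a loss of $O(B^2)$, to quantities whose sum over all bands is $O(\opt)$. The ratio is thus $O(B^2+(\log n)/B)$. Two subroutines are taken from earlier work: doubling for a fixed batch of requests~\cite{BBB16}, and giving edges budgets to spend in deadline order~\cite{BFNT17,AT19}.

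\subsection{Considered Problems}

\textbf{Set cover.} The elements are sets. We call the members of the ground set \emph{items}. A request names an item and is satisfied by any set containing it. Here $n$ is the number of sets plus the number of items.

\textbf{Steiner problems.} In Steiner tree, a request names a node to be connected to a root. Costs lie on edges, on nodes, or on the arcs of a directed graph. Steiner forest (pairs of nodes) and Steiner network (pairs with connectivity demands) generalize the undirected problem. \textbf{Multilevel aggregation} is edge-weighted Steiner tree on a tree.

\textbf{Multicut.} A request names two nodes and is satisfied by a set of edges whose removal separates them.

\textbf{Facility location.} Requests lie in a metric space. The algorithm opens a momentary facility, paying its opening cost and its distance to every request it serves.

\subsection{Related Work}

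Carrasco et al.~\cite{CPSV18} introduced set cover with delay. A lower bound of $\Omega(\sqrt{\log n})$ was proved in~\cite{ACKT20} and transferred to graphs in~\cite{AT20}. The closest work to ours is the $\Omega(\log n/\log\log n)$ bound of Touitou~\cite{Tou21}. Without clairvoyance, general network design has ratio about $\sqrt n$~\cite{Tou23a}. Lower bounds for classic online set cover~\cite{Kor04,Lev26} do not apply directly here, since a clairvoyant algorithm can wait for all requests that share a late deadline.

Multilevel aggregation was introduced by Bienkowski et al.~\cite{BBB16}. On trees of depth $D$, the ratio is $O(D)$ with deadlines~\cite{BFNT17,McM21}, and by recent work of Ahmadian et al.~\cite{ACK26} also with delay. With deadlines, Turoczy and Lin~\cite{TL25} obtain a ratio linear in the caterpillar dimension. On a complete binary tree, all of these guarantees are logarithmic in $n$.

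\section{Model and Set Cover Lower Bound}
\label{sec:sc}

A request $q$ has a window $[r_q,d_q]$ and must be satisfied by a transmission made during that window. With delay, it instead has a continuous, nondecreasing, unbounded cost function of its service time. An algorithm is $\rho$-competitive if $\Ex[\alg]\le\rho\cdot\opt$ on every input. Logarithms are in base $2$.

\begin{thm}
\label{thm:sc}
For every integer $h\ge2$ there is a unit-cost set cover instance with $2^{O(h)}$ sets and items on which every randomized algorithm, with deadlines or with delay, has competitive ratio at least $h/24$. This holds even on inputs with $2^{O(h)}$ requests.
\end{thm}

\begin{rem}
\label{rem:delay}
All our hard inputs have integer release times and deadlines. We may therefore assume that the algorithm acts only at integer times: at time $\tau$ it can simulate its own behavior in $[\tau,\tau+1)$.

It also suffices to treat deadlines. Replace each deadline by a delay that is zero until $d_q$ and then grows linearly, reaching the total cost of all elements at $d_q+\frac12$. This does not increase $\opt$. Given an algorithm for delay, serve separately any request still pending at $d_q+\frac12$, paying with its delay cost. Then move each transmission back to the last integer time. The result is an online algorithm for deadlines of no greater cost.
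\end{rem}

\subsection{Hard Distributions}

In a set cover instance, the pair $(S,\tau)$ \emph{hits} a request $q$ if $S$ contains the item of $q$ and $\tau\in[r_q,d_q]$.

\begin{defn}
An \emph{$(M,\delta,\lambda)$-distribution} for a unit-cost instance is a random input with integer windows, together with a subset of its requests called \emph{critical}, such that:
\begin{itemize}
\item[(H1)] The input always has a solution of cost at most $M$.
\item[(H2)] Exactly $\delta M$ requests are critical.
\item[(H3)] For every set $S$ and integer $\tau$, conditioned on the requests released up to and including time $\tau$, the expected number of critical requests hit by $(S,\tau)$ is at most $\lambda$.
\end{itemize}
The algorithm is not told which requests are critical.
\end{defn}

\begin{lem}
\label{lem:weights}
Let each weight $z_{S,\tau}\ge0$ be determined by the requests released up to time $\tau$ and by independent random coins. Let $z(q)$ be the total weight of the pairs that hit $q$. Then
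\[
\Ex\Big[\sum_{q\text{ critical}}z(q)\Big]\le\lambda\,\Ex\Big[\sum_{S,\tau}z_{S,\tau}\Big].
\]
In particular, every algorithm has competitive ratio at least $\delta/\lambda$.
\end{lem}

\begin{proof}
Exchange the order of summation. In the term of $(S,\tau)$, condition on the coins and on the requests released up to $\tau$, and apply (H3). For the last claim, let $z_{S,\tau}$ indicate that the algorithm transmits $S$ at time $\tau$. Every request then has $z(q)\ge1$. So $\Ex[\alg]\ge\delta M/\lambda$, while $\opt\le M$ always.
\end{proof}

Concatenating independent copies of a distribution increases $M$ and preserves $\delta$ and $\lambda$. Our unconditional lower bounds therefore also hold if competitiveness allows an additive constant.

\subsection{The Construction}

Let $b=\lceil\log h\rceil$ and $N=2^b$, so that $h\le N<2h$. The set of \emph{labels} is $P=\{0,1\}^b$. Strings are indexed from $0$. For $x\in\{0,1\}^{h+b}$ and $0\le j<h$, let
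\[
x[j]=(x_j,\dots,x_{j+b-1})\in P .
\]
For $y\in\{0,1\}^h$, let $y_{>j}=(y_{j+1},\dots,y_{h-1})$.

The times are $0,\dots,2^h-1$. A \emph{link of level $j$} is a pair of times $e=(s,t)$ where bit $j$ of $s$ is $0$ and $t=s+2^j$. Each time belongs to exactly one link of each level $0\le j<h$. There are $h2^{h-1}$ links.

\paragraph{Sets.} There is a set $(t,A,x,y)$ for every time $t$, subset $A\subseteq P$, and strings $x\in\{0,1\}^{h+b}$ and $y\in\{0,1\}^h$.

\paragraph{Items.} There is an item $(e,p,A,u,v)$ for every link $e=(s,t)$, label $p$, subset $A\subseteq P\setminus\{p\}$ and strings $u,v\in\{0,1\}^{h-1-j}$, where $j$ is the level of $e$. Write $A'=P\setminus(A\cup\{p\})$. The item belongs to exactly the following sets:
\begin{itemize}
\item its \emph{early} sets: all $(s,A,x,y)$ with $x[j]=p$;
\item its \emph{late} sets: all $(t,A,x,y)$ with $y_j=1$ and $y_{>j}=u$, and all $(t,A',x,y)$ with $y_j=1$ and $y_{>j}=v$.
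\end{itemize}
Since $N<2h$, there are $2^{O(h)}$ sets and items.

\paragraph{Requests.} For each time $s$, draw an independent uniform string $x^s\in\{0,1\}^{h+b}$. The \emph{hidden label} of a level-$j$ link $e=(s,t)$ is $p_e=x^s[j]$. For a time $t$ and a subset $A\subseteq P$, define $y^{t,A}\in\{0,1\}^h$ by
\[
y^{t,A}_j=1\iff t\text{ is the later time of its level-$j$ link $e$, and }p_e\in A .
\]
For every link $e=(s,t)$ of level $j$, every label $p$ and every $A\subseteq P\setminus\{p\}$, release a request with window $[s,t]$ on the item
\[
\big(e,\;p,\;A,\;y^{t,A}_{>j},\;y^{t,A'}_{>j}\big).
\]
The request is critical if $p=p_e$. There are $2^{O(h)}$ requests.

\subsection{Analysis}

\begin{lem}
\label{lem:gadget}
This input is a $(2^{h+N},\,h/4,\,6)$-distribution.
\end{lem}

Theorem~\ref{thm:sc} follows from Lemmas~\ref{lem:weights} and~\ref{lem:gadget} and Remark~\ref{rem:delay}. We prove the lemma through three propositions.

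\subsubsection*{Upper-bounding $\opt$}

\begin{prop}
\label{prop:opt}
$\opt\le2^{h+N}$.
\end{prop}

\begin{proof}
At each time $t$, transmit the $2^N$ sets $(t,A,x^t,y^{t,A})$ for $A\subseteq P$. Consider the request with parameters $e=(s,t)$, $p$ and $A$, where $e$ has level $j$. If $p=p_e$, it is served at time $s$ by the early set $(s,A,x^s,y^{s,A})$. Otherwise $p_e$ lies in $A$ or in $A'$, so $y^{t,A}_j=1$ or $y^{t,A'}_j=1$. The corresponding set transmitted at time $t$ is then a late set of the request.
\end{proof}

\subsubsection*{Lower-bounding $\alg$}

\begin{prop}
\label{prop:late}
Every set is a late set of at most two critical requests.
\end{prop}

\begin{proof}
Suppose $(t,A,x,y)$ is a late set of a critical request on a link $e$ of level $j$. Then $p_e\notin A$, so $y^{t,A}_j=0$. On the other hand, $y_j=1$ and $y_{>j}=y^{t,A}_{>j}$. Thus $j$ is the highest position in which $y$ and $y^{t,A}$ differ. This determines $j$, and hence $e$. The subset parameter of the request is then either $A$ or $P\setminus(A\cup\{p_e\})$.
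\end{proof}

\begin{prop}
\label{prop:early}
Fix a set $S=(s,A,x,y)$ and a time $\tau$. Conditioned on the requests released up to $\tau$, the expected number of critical requests that $(S,\tau)$ hits as an early set is at most $4$.
\end{prop}

\begin{proof}
Assume $\tau\ge s$, since otherwise there are none. Let $j_0\ge0$ be minimal with $s+2^{j_0}\ge\tau$. Only links $(s,s+2^j)$ with $j\ge j_0$ can contribute. Each contributes at most one request, and only if $x[j]=x^s[j]$.

We claim that the requests released up to $\tau$ do not depend on the bits $x^s_i$ with $i>j_0+b$. The requests of a level-$j'$ link $(s',t')$ depend only on the hidden labels of links $(t'-2^i,t')$ with $i>j'$. Such a label is read from $x^s$ only if $t'=s+2^i$, in which case
\[
s'=s+2^i-2^{j'}\ge s+2^{i-1}.
\]
If $s'\le\tau\le s+2^{j_0}$, this forces $i\le j_0+1$. The label $x^s[i]$ then uses only bits of index at most $j_0+b$, which proves the claim.

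Condition on all hidden bits other than those in the claim. For $k\ge1$, the label $x^s[j_0+1+k]$ contains $\min\{k,b\}$ bits that are still uniform. The expected number of matches is therefore at most
\[
2+\sum_{k=1}^{h}2^{-\min\{k,b\}}\le 2+1+h2^{-b}\le4. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Proposition~\ref{prop:opt} gives (H1). Each link has $2^{N-1}$ critical requests, for a total of $\frac h4\,2^{h+N}$, which gives (H2). Propositions~\ref{prop:late} and~\ref{prop:early} give (H3).
\end{proof}

\section{Applications and Extensions of the Lower Bound}

\subsection{Node-Weighted and Directed Steiner Tree}

We use the standard encoding of set cover, as in~\cite{AT20}. Join a root to one node per set, carrying the cost of that set. Join each set node to zero-cost nodes for its items. A transmission connects an item to the root only if it pays for a set containing the item, and paying for such a set suffices. For the directed version, orient all edges away from the root and put the costs on the arcs leaving it. Theorem~\ref{thm:sc} and the upper bound of~\cite{AT20} now give the following.

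\begin{cor}
\label{cor:graphs}
With unbounded computation, the optimal competitive ratio of set cover, node-weighted Steiner tree and forest, and directed Steiner tree is $\Theta(\log n)$. This holds with deadlines or delay, for both deterministic and randomized algorithms.
\end{cor}

\subsection{Polynomial-Time Algorithms}

\begin{thm}
\label{thm:converse}
Consider set cover or directed Steiner tree. Suppose it has a polynomial-time randomized $\rho(n)$-competitive algorithm with deadlines or with delay, where $\rho$ is nondecreasing. Then a polynomial-time randomized algorithm finds an offline solution of expected cost at most $24\rho(n^c)/\log n$ times the optimum, for an absolute constant $c$. The same holds with quasi-polynomial time in both places.
\end{thm}

\begin{proof}
Let $\Pi$ be an offline instance of size $n\ge4$ and optimum $\kappa$. Let $Z$ be its set of items or terminals. Take the construction of Section~\ref{sec:sc} with $h=\lceil\log n\rceil$, and write $M=2^{h+N}$.

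We build a product instance with one copy $\Pi_S$ of the elements of $\Pi$ for every set $S$ of the construction. It has a target $(a,z)$ for every item $a$ of the construction and every $z\in Z$.
\begin{itemize}
\item For set cover, the copy in $\Pi_S$ of a set $F$ contains $(a,z)$ exactly when $a\in S$ and $z\in F$.
\item For directed Steiner tree, the copies share only their root. The target $(a,z)$ is a sink, with a zero-cost arc from the copy of $z$ in $\Pi_S$ for every $S\ni a$.
\end{itemize}
The product has size at most $n^c$. Sample the input of Section~\ref{sec:sc}, and replace each request on an item $a$ by requests on all targets $(a,z)$ with the same window. Transmitting an optimal solution of $\Pi$ inside $\Pi_S$ simulates transmitting $S$. Hence $\opt\le M\kappa$.

Run the online algorithm, and let $z_{S,\tau}$ be its spending inside $\Pi_S$ at time $\tau$. Fix a critical request $q$ on an item $a$. Collect the elements transmitted during its window in the copies $\Pi_S$ with $a\in S$, and project them to $\Pi$. Every target $(a,z)$ is served within one of these copies. So the projection is a feasible solution of $\Pi$, of cost at most $z(q)$.

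Output the cheapest of these $hM/4$ solutions. By Lemmas~\ref{lem:weights} and~\ref{lem:gadget}, its expected cost is at most
\[
\frac{6\,\Ex[\alg]}{hM/4}\le\frac{24\rho(n^c)}{h}\,\kappa. \qedhere
\]
\end{proof}

We use the following hardness result~\cite{RS97,DS14}. For some constant $c_0>0$, given a set cover instance of size $n$ and a number $\kappa$, it is NP-hard to distinguish an optimum of at most $\kappa$ from an optimum above $c_0\kappa\log n$. By Theorem~\ref{thm:converse} and Markov's inequality, an $o(\log^2n)$-competitive algorithm would make this distinction with probability at least $2/3$. The encoding above transfers this to node-weighted Steiner tree.

\begin{cor}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time randomized algorithm is $o(\log^2n)$-competitive for set cover, node-weighted Steiner tree or node-weighted Steiner forest, with deadlines or delay.
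\end{cor}

\section{Edge-Weighted Problems}

\begin{thm}
\label{thm:edge}
With deadlines or delay, every randomized algorithm has competitive ratio $\Omega(\log\log n/\log\log\log n)$ for each of the following: edge-weighted Steiner tree on series-parallel graphs (and hence Steiner forest and Steiner network), multicut on a path, and uniform facility location on a tree metric.
\end{thm}

\subsection{The Construction}

A rooted tree defines a unit-cost set cover instance, which we call \emph{leaf cover}. The items are the nodes. Each leaf is a set, containing itself and its ancestors. An $(M,\delta,\lambda)$-distribution for leaf cover is \emph{exact} if the tree has $M$ leaves, all windows lie in $[1,M]$, and there is always a solution that transmits one leaf at each time $1,\dots,M$ and uses every leaf once.

\begin{lem}
\label{lem:leaf}
For every $N\ge2$, the complete $N$-ary tree of depth $L=(N+1)^N-1$ has an exact $(M,\delta,2)$-distribution with $\delta\ge N/2$ and no requests on the root.
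\end{lem}

We first define a composition $\cA\star\cB$ of exact distributions on trees $T_\cA$ and $T_\cB$. Its tree is $T_\cA$ with $N$ children added to each leaf $a$. The $i$-th child is the root of a copy $T_{a,i}$ of $T_\cB$. There are $M=NM_\cA M_\cB$ leaves.

Draw $i^*\in\{1,\dots,N\}$ uniformly. Release a \emph{long} request with window $[1,M]$ on every leaf. Then run the following independent inputs one after another:
\begin{enumerate}
\item $M_\cB$ copies of $\cA$, on $T_\cA$;
\item one copy of $\cB$ on $T_{a,i}$, for each leaf $a$ of $T_\cA$ and each $i\ne i^*$.
\end{enumerate}
These take exactly $M$ time steps. The critical requests are those of the copies, together with the long requests in the trees $T_{a,i^*}$.

\subsection{Analysis}

\begin{prop}
\label{prop:compose}
$\cA\star\cB$ is exact, with
\[
\delta=\tfrac1N(1+\delta_\cA)+\big(1-\tfrac1N\big)\delta_\cB,
\qquad
\lambda=\max\big\{\lambda_\cA+\tfrac1N,\;1,\;\lambda_\cB\big\}.
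\]
\end{prop}

\begin{proof}
In the $m$-th copy of $\cA$, whenever its solution transmits $a$, transmit the $m$-th leaf of $T_{a,i^*}$. In each copy of $\cB$, use its own solution. Every leaf is transmitted once, so the long requests are served too. The value of $\delta$ follows by counting.

For (H3), fix a leaf and a time. In stage 1, the input so far is independent of $i^*$. The long request of the leaf is thus critical with probability $1/N$, and the current copy of $\cA$ contributes at most $\lambda_\cA$. In stage 2, condition also on $i^*$. A leaf of some $T_{a,i^*}$ hits its long request and nothing else. Any other leaf has a noncritical long request, and the current copy of $\cB$ contributes at most $\lambda_\cB$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leaf}]
Let $\cD_0$ be a single node with no requests. Obtain $\cD_{k+1}$ by applying the map $\cB\mapsto\cD_k\star\cB$ a total of $N$ times, starting from $\cB=\cD_k$. The difference $1+\delta_k-\delta_\cB$ starts at $1$ and is multiplied by $1-1/N$ in each application. Hence $\delta_{k+1}\ge\delta_k+\frac12$. By induction, we may take $\lambda_k=1+k/N$. The number of node levels adds under $\star$, so $\cD_k$ has $(N+1)^k$ node levels. The distribution $\cD_N$ has the stated properties.
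\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
We translate the distribution of Lemma~\ref{lem:leaf} to each problem and show that the ratio is at least $N/8$. Each instance has $O((2N)^L)$ nodes. Thus $\log\log n=O(N\log N)$, which gives the theorem.

\emph{Multicut.} Take a path with one unit-cost edge per leaf, in left-to-right order. The leaves below a node $v$ form a subpath. Replace a request on $v$ by a request to separate the ends of this subpath. This is leaf cover itself, so Lemma~\ref{lem:weights} applies.

\emph{Steiner tree.} Let $G_0$ be one edge of length $1$, labeled by the root of the tree. One of its ends is the Steiner root. To obtain $G_d$ from $G_{d-1}$, replace each edge, with label $u$, by $N$ parallel two-edge paths, one for each child $v$ of $u$. Both edges of the path get label $v$ and length $2^{-d}$, and its middle vertex joins a set $W_v$. Thus $|W_v|=2^{d-1}$ when $v$ has depth $d$.

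The graph is $G_L$. Replace a request on $v$ by requests on all of $W_v$. The edges labeled by a leaf $\ell$ form a path of length $1$ from the Steiner root. This path contains $W_v$ for every non-root node $v$ covered by $\ell$. Hence $\opt\le M$.

Now let $v$ have depth $d$ and let $m\in W_v$. The two edges of $G_d$ at $m$ expand to a subgraph of $G_L$. Any path from $m$ to the Steiner root has length at least $2^{-d}$ inside this subgraph. These subgraphs are edge-disjoint for distinct $m\in W_v$, and their edges are labeled by leaves below $v$. Let $z_{\ell,\tau}$ be the total length of the edges labeled $\ell$ that the algorithm transmits at time $\tau$. Then $z(q)\ge\frac12$ for every $q$. Lemma~\ref{lem:weights} gives $\Ex[\alg]\ge\delta M/4\ge NM/8$.

\emph{Facility location.} Let $k$ bound the number of leaf cover requests, and let $\Lambda=k+1$. Use the tree itself, with opening costs $1$. The edge above a node of depth $d$ has length $\Lambda^{-d}$. Replace a request on such a node by $\Lambda^d$ copies. Connecting all these copies to a leaf below the node costs at most $1/(\Lambda-1)=1/k$. Hence $\opt\le M+1\le2M$.

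Let $z_{\ell,\tau}$ count the facilities opened at time $\tau$ on nodes whose leftmost descendant leaf is $\ell$. If $z(q)=0$, no facility is opened in the subtree of $q$ during its window. The copies of $q$ then pay connection cost at least $1$. By Lemma~\ref{lem:weights}, $\delta M$ is at most the expected connection cost plus twice the expected opening cost. Hence $\Ex[\alg]\ge NM/4$.
\end{proof}

\section{Multilevel Aggregation with Deadlines}

\begin{thm}
\label{thm:mla}
Multilevel aggregation with deadlines on trees with $n$ nodes has a deterministic polynomial-time $O(\log^{2/3}n)$-competitive algorithm.
\end{thm}

We contract edges of weight zero and ignore requests at the root. Let $w_e$ be the weight of edge $e$, and let $P_q$ be the set of edges between request $q$ and the root. We say that $q$ is \emph{under} $e$ if $e\in P_q$. For a set of requests $Q$, let $\spn(Q)=\bigcup_{q\in Q}P_q$, and let $w(Q)$ be its weight. The order $\preceq$ sorts requests by deadline, with ties broken by arrival order.

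The algorithm runs several procedures side by side. Each ignores what the others have served, and we pay for all their transmissions. Set
\[
B=\lceil\log^{1/3}n\rceil,\qquad H=\lceil(2\log n)/B\rceil .
\]

\subsection{Reduction to Rounds}

\paragraph{Cost classes.} We treat separately the requests with each value of $i=\lfloor\log_n w(P_q)\rfloor$. Any set of class-$i$ requests has weight at most $n^{i+2}$.

Consider an optimal transmission of cost $c$ whose highest class is $i$, so that $c\ge n^i$. Serving its classes separately costs at most $2c$ for classes $i$ and $i-1$, and at most $2n^i$ for all lower classes. The separation therefore loses a factor of at most $4$. From now on we fix one class, and $\opt$ refers to that class. After scaling, every request has $w(P_q)\ge1$ and every set of requests has $w(Q)\le n^2$.

\paragraph{Rounds.} Let $t_0=-\infty$, and let $t_k$ be the earliest deadline of a request released after $t_{k-1}$. The algorithm recognizes $t_k$ when it comes. The requests defining these times have disjoint windows, so there are at most $\opt$ such times.

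\emph{Round} $k\ge1$ is the interval $[t_k,t_{k+1})$, and the last round is unbounded. A request released in $(t_{k-1},t_k]$ has deadline at least $t_k$, and we reveal it to the procedures at time $t_k$. Its \emph{window} now means the rounds from $k$ to the round containing its deadline, in which it \emph{expires}. Actions at the end of round $k$ are taken at time $t_{k+1}$, before new requests are revealed.

Place each optimal transmission made in $[t_k,t_{k+1})$ in both round $k$ and round $k+1$. This assigns to every request $q$ a round $a(q)$ in its window, such that
\[
\opt':=\sum_k w(\{q:a(q)=k\})\le2\,\opt .
\]

\paragraph{Blocks.} For $0\le i\le H$, partition the rounds into consecutive \emph{blocks} of $2^{iB}$ rounds, said to have \emph{height} $i$. At the end of each block of height $H$, we serve all revealed requests. Since $2^{HB}\ge n^2$, this costs at most $\opt$ in total. Every other request is handled by the smallest block containing its window. In the analysis we complete the last blocks with empty rounds, which can only add cost.

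A block $J$ of positive height is a \emph{frame}. Its \emph{cells} are the $2^B$ blocks of the next lower height inside it. For any block $c$, let $F_c$ be the span of the requests whose windows lie in $c$. This set is known at the end of $c$. The blocks of one height are disjoint, so
\begin{equation}
\label{eq:height}
\sum_{c\text{ of height }i}w(F_c)\le\opt'\qquad\text{for every }i.
\end{equation}

\subsection{The Algorithm}

\paragraph{Doubling.} This subroutine receives a fixed set of requests $Q$ and runs until it is stopped. When the deadline of an unserved $q\in Q$ arrives, let $W=w(\{q'\in Q:q'\preceq q\})$. The subroutine serves the longest prefix of $Q$ of weight at most $2W$. Successive values of $W$ more than double. Hence the cost is at most $4w(Q')$, where $Q'\subseteq Q$ consists of the requests whose deadlines arrive before the stop.

\paragraph{Investing.} The subroutine $\textsc{Invest}(X,Y,C,Q)$ receives a set of edges $X$ closed under taking ancestors, a set of investors $Y\subseteq X$, a number $C$, and a set of requests $Q$. Each $e\in Y$ in turn gets a budget of $Cw_e$. It scans the requests $q\in Q$ under $e$ in the order $\preceq$, paying for the unpaid weight of the edges of $P_q\setminus X$. Partial payments are allowed, and $e$ stops when its budget or its requests run out.

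The subroutine then \emph{chooses} the set $Z$ of all $q\in Q$ for which $P_q\setminus X$ is fully paid, and transmits $\spn(Z)$. Payments are not carried over to other calls. The following properties are immediate.
\begin{itemize}
\item[(I1)] $w(Z)\le w(X)+Cw(Y)$.
\item[(I2)] Each edge receives at most its weight, and only from its ancestors in $Y$.
\item[(I3)] If $q\in Q\setminus Z$ is under $e\in Y$, then $e$ spent its whole budget on edges of $P_{q'}\setminus X$, for requests $q'\in Q$ under $e$ with $q'\preceq q$.
\end{itemize}

\paragraph{The procedure of a round.} Run Doubling, until the round ends, on the requests revealed at its start. In round $k$ this costs at most $4w(F_k)$.

\paragraph{The procedure of a frame $J$.} An edge $e$ is \emph{touched} in a cell $c$ if some request under $e$ has its window inside $J$ and expires in $c$. The \emph{intervals} of $J$ are the dyadic intervals of its cells. An interval $v$ with more than one cell has a left half $v'$ and a right half $v''$.

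During each cell, run Doubling on the admitted requests that have not expired and have not been chosen by an \textsc{Invest} call of this frame. At the end of each cell $c$, do the following.
\begin{enumerate}
\item \emph{Admit} the requests that were revealed in $c$ and have not expired.
\item Call $\textsc{Invest}(F_c,Y_c,1,Q)$. Here $Y_c$ consists of the edges of $F_c$ not touched in any earlier cell, and $Q$ consists of the admitted requests expiring in $c$ or later. The chosen requests are said to be \emph{withdrawn at $c$}.
\item If $c$ is not the last cell, let $v$ be the interval whose left half $v'$ ends with $c$. Call $\textsc{Invest}(X,X,B,Q)$ with $X=\spn(R_{v'})$, defined below. Here $Q$ consists of the admitted requests that expire after $c$, have not been withdrawn so far, and have not been cleared at an interval strictly containing $v$. The chosen requests are said to be \emph{cleared at $v$}.
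\end{enumerate}
For an interval $v$, the set $R_v$ consists of the admitted requests that expire in $v$, are never withdrawn, and are not cleared at any interval strictly containing $v$. It is known after step 2 of the last cell of $v$, so step 3 is well defined. Step 2 deliberately includes requests that have just expired. They are already served, but withdrawing them keeps them out of the sets $R_v$.

The admitted requests that expire in $J$ are exactly those for which $J$ is the smallest block containing the window. Each is served in time, either by \textsc{Invest} or by Doubling in the cell where it expires. The algorithm is therefore feasible, and it clearly runs in polynomial time.

\subsection{Analysis}

Fix a frame $J$. For an edge $e$, let $K_e$ be the set of cells that contain $a(q)$ for some request $q$ under $e$ whose window lies in $J$. We use three facts.
\begin{itemize}
\item[(K1)] The window of every such request meets a cell of $K_e$.
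\item[(K2)] If $e\in F_c$, then $c\in K_e$.
\item[(K3)] If $f$ is a descendant of $e$, then $K_f\subseteq K_e$.
\end{itemize}
Define
\[
\alpha(J)=\sum_ew_e\,\big|\{c\in K_e:e\notin F_c\}\big|,
\qquad
\beta(J)=\sum_ew_e\max\{|K_e|-1,\,0\}.
\]
Thus $\alpha$ measures purchases of the optimum that shorter windows do not explain, and $\beta$ measures repeated purchases. The theorem follows from two lemmas.

\begin{lem}
\label{lem:frame}
The procedure of frame $J$ costs $O\big(\sum_{c}w(F_c)+B^2(\alpha(J)+\beta(J))\big)$, where $c$ ranges over the cells of $J$.
\end{lem}

\begin{lem}
\label{lem:telescope}
$\sum_J(\alpha(J)+\beta(J))\le2\,\opt'$, where $J$ ranges over the frames of all heights.
\end{lem}

\subsubsection*{Upper-bounding $\alg$}

For an interval $v$ and an edge $e\in\spn(R_v)$, let $\epsilon_e(v)=1$ if some request of $R_v$ under $e$ has a window that meets no cell of $K_e\cap v$. We call such a request a \emph{witness}. Otherwise let $\epsilon_e(v)=0$. Set
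\[
m_e(v)=|K_e\cap v|+\epsilon_e(v).
\]
For $e\notin\spn(R_v)$, set $m_e(v)=\epsilon_e(v)=0$. Finally, let $m(v)=\sum_ew_em_e(v)$. Every edge of $\spn(R_v)$ has $m_e(v)\ge1$, so $w(R_v)\le m(v)$.

\begin{prop}
\label{prop:top}
$m(J)\le2\alpha(J)+2\beta(J)$.
\end{prop}

\begin{proof}
By (K1), $\epsilon_e(J)=0$ for all $e$. Hence $m(J)$ is the sum of $w_e|K_e|$ over $e\in\spn(R_J)$. The edges with $|K_e|\ge2$ contribute at most $2\beta(J)$. The edges with $K_e=\{c\}$ and $e\notin F_c$ contribute at most $\alpha(J)$.

It remains to consider $e\in\spn(R_J)$ with $K_e=\{c\}$ and $e\in F_c$. By (K1), $e$ was not touched before $c$, so $e\in Y_c$. Take $q\in R_J$ under $e$. Its window meets $c$, so $q$ was offered in step 2 at $c$, and it was not chosen.

By (I3), $e$ spent $w_e$ in that call on descendants $f\notin F_c$ that lie on paths of admitted requests $q'\preceq q$. These requests have their windows inside $J$. By (K1) and (K3), each such $f$ has $K_f=\{c\}$, so the pair $(f,c)$ is counted in $\alpha(J)$. By (I2), the remaining edges $e$ therefore contribute at most $\alpha(J)$ in total.
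\end{proof}

\begin{prop}
\label{prop:withdraw}
Suppose $q$ is withdrawn at $c$, and $e\in P_q$ was touched in an earlier cell. Then $c\in K_e$.
\end{prop}

\begin{proof}
All ancestors of $e$ were also touched earlier, so none lies in $Y_c$. By (I2), $e$ received no payment in step 2 at $c$. Since $q$ was chosen, we must have $e\in F_c$. Now apply (K2).
\end{proof}

\begin{prop}
\label{prop:split}
For every interval $v$ with halves $v'$ and $v''$, we have $m(v')+m(v'')\le(1+1/B)\,m(v)$.
\end{prop}

\begin{proof}
Both $R_{v'}$ and $R_{v''}$ are subsets of $R_v$. Let $X=\spn(R_{v'})$.

First let $e\notin X$, so that $m_e(v')=0$. If there is a witness for $\epsilon_e(v'')$, then either it is also a witness for $\epsilon_e(v)$, or $K_e\cap v'\ne\emptyset$. In every case $m_e(v'')\le m_e(v)$.

Next let $e\in X$. A witness for $\epsilon_e(v')$ expires in $v'$, so it is also a witness for $\epsilon_e(v)$. Hence $m_e(v')+m_e(v'')\le m_e(v)+\epsilon_e(v'')$. It therefore suffices to prove that
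\begin{equation}
\label{eq:extra}
\sum_{e\in X}w_e\,\epsilon_e(v'')\le w(R_v)/B .
\end{equation}

Take $e\in X$ with a witness $q$ for $\epsilon_e(v'')$. By (K1), the window of $q$ meets a cell of $K_e$, and this cell must precede $v''$. So $q$ was admitted before $v''$. Since $q\in R_{v''}$, it was offered in the step 3 call for $v$ and was not chosen. By (I3), $e$ spent $Bw_e$ in that call on paths of offered requests $q'\preceq q$ under $e$.

We claim that every such $q'$ lies in $R_v$. It expires in $v''$, no later than $q$, and it was not cleared at an interval strictly containing $v$. Suppose it is withdrawn at some cell $c$. It had not been withdrawn when it was offered, so $c$ lies in $v''$, and $c$ meets the window of $q$. The edge $e$ was touched in $v'$, because $e\in X$. Proposition~\ref{prop:withdraw} then gives $c\in K_e\cap v''$, contradicting that $q$ is a witness. This proves the claim.

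Thus every edge counted in~\eqref{eq:extra} spent $Bw_e$ inside $\spn(R_v)$. Inequality~\eqref{eq:extra} follows from (I2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
By Proposition~\ref{prop:split}, the intervals of any one length satisfy
\[
\sum_vw(R_v)\le(1+1/B)^B\,m(J)\le3m(J).
\]
Halves of intervals have $B$ possible lengths. By (I1), step 3 thus costs at most $3B(B+1)\,m(J)$ in total. Step 2 at cell $c$ costs at most $2w(F_c)$.

A request given to Doubling in cell $c$ that expires in $c$ is either withdrawn at $c$ or lies in $R_c$. So Doubling costs at most $4(2w(F_c)+w(R_c))$ in that cell. Summing over the cells and applying Proposition~\ref{prop:top} proves the lemma.
\end{proof}

\subsubsection*{Lower-bounding $\opt$}

\begin{proof}[Proof of Lemma~\ref{lem:telescope}]
The quantity $\opt'$ is the sum of $w_e$ over the pairs $(e,k)$ such that some request under $e$ is assigned to round $k$. Give such a pair to the smallest block, if there is one, that contains the window of one of these requests. All candidate blocks contain round $k$, so they are nested.

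If $e\in F_k$, then $(e,k)$ is given to round $k$. If $(e,c)$ is counted in $\alpha(J)$, choose a round $k$ of $c$ that certifies $c\in K_e$. Since $e\notin F_c$, the pair $(e,k)$ is given to $J$. Distinct terms receive distinct pairs, so
\begin{equation}
\label{eq:alpha}
\sum_kw(F_k)+\sum_J\alpha(J)\le\opt'.
\end{equation}

In a frame $J$, we have $K_e\neq\emptyset$ exactly when $e\in F_J$. Counting $\sum_ew_e|K_e|$ in two ways gives
\[
w(F_J)+\beta(J)=\sum_{c\text{ a cell of }J}w(F_c)+\alpha(J).
\]
Sum this identity over all frames. The terms $w(F_c)$ of heights $1,\dots,H-1$ cancel. Hence $\sum_J\beta(J)$ is at most the left-hand side of~\eqref{eq:alpha}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mla}]
By~\eqref{eq:height} and Lemmas~\ref{lem:frame} and~\ref{lem:telescope}, the procedures of all rounds and frames cost $O(H+B^2)\,\opt'$ in total. The reduction to rounds loses a constant factor, and $H+B^2=O(\log^{2/3}n)$.
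\end{proof}

\section{Conclusions and Open Problems}

The general bound $O(\gamma\log|\E|)$ of Azar and Touitou is optimal: the logarithm is needed unconditionally, and its product with $\gamma$ is needed unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Any better algorithm must use the structure of a particular problem, as Theorem~\ref{thm:mla} does.

For edge-weighted Steiner problems, multicut and facility location, the ratio lies between $\Omega(\log\log n/\log\log\log n)$ and $O(\log n)$. Its exact order remains open.

For multilevel aggregation, we neither prove nor rule out a constant ratio. The lower bound of Theorem~\ref{thm:edge} does not apply there, because it needs several routes to the same terminal. It is also open whether a sublogarithmic ratio is possible on trees with general delay.

\end{document}
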